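\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\indeg}{indeg}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sW}{\mathscr{W}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{para}[theorem]{}
\newtheorem{setup}[theorem]{Setup}

\theoremstyle{remark}
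\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title[The Vasconcelos invariant via primary decomposition]{Asymptotic linearity of the Vasconcelos invariant via primary decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a Noetherian $\mathbb{N}$-graded ring, $I$ a homogeneous ideal, and $N\subseteq M$ finitely generated graded $R$-modules. Fiorindo and Ghosh proved that the local and global v-numbers of $I^nM/I^nN$, and under suitable hypotheses those of $M/I^nN$, are eventually linear in $n$, and they determined the leading coefficients of the global ones. We give a short proof of these theorems in their full generality, using only the basic theory of associated primes and primary decomposition. A single primary decomposition of a bigraded module gives at once the stability of the associated primes, the linearity, and all the leading coefficients, including the local ones.
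\end{abstract}

\maketitle

\section{Introduction}

The Vasconcelos invariant, or v-number, records the first degree in which an associated prime appears as the annihilator of an element. It was defined in \cite{CSTPV} for homogeneous ideals of polynomial rings, in connection with Reed--Muller type codes. Its eventual linearity along the powers of an ideal is due to Ficarra--Sgroi \cite{FS} for polynomial rings, and independently to Conca \cite{Conca} for graded domains. Fiorindo--Ghosh \cite{FG} carried both the invariant and its linearity over to graded modules. The purpose of this note is to derive their theorems directly from the existence of primary decompositions.

\begin{setup}\label{setup}
Let $R$ be a commutative Noetherian $\mathbb{N}$-graded ring, $N\subseteq M$ finitely generated $\mathbb{Z}$-graded $R$-modules, and $I$ a homogeneous ideal. Fix homogeneous elements $y_1,\ldots,y_c\in I$, of degrees $d_1\le\cdots\le d_c$, which generate a reduction $J$ of $I$. Thus $I^{n+1}=JI^n$ for all $n\gg0$.
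\end{setup}

Throughout, the infimum or minimum of the empty set is $\infty$. A function of $n$ is \emph{eventually linear with leading coefficient $a$} if it equals $an+b$ for some $b\in\mathbb{Z}$ and all $n\gg0$.

\begin{definition}[{\cite[Defn.~1.2]{FG}}]
For a finitely generated graded $R$-module $E$ and a prime ideal $\fp$ of $R$, put
\[
v_\fp(E):=\inf\{u:\fp=(0:_Rx)\text{ for some }x\in E_u\},\qquad v(E):=\inf_{\fp}v_\fp(E),
\]
and $\indeg(E):=\inf\{u:E_u\neq0\}$.
\end{definition}

Every associated prime of $E$ is the annihilator of a homogeneous element \cite[1.5.6]{BH}. So $v_\fp(E)$ is finite exactly when $\fp\in\Ass_R(E)$.

\begin{notation}\label{notation}
With Setup~\ref{setup}, give the Rees algebra $\sR(J)=\bigoplus_{n\ge0}J^n$ the bigrading in which $(J^n)_l$ has degree $(n,l)$, and view $y_j$ as an element of degree $(1,d_j)$. The $\sR(J)$-modules
\[
\sH:=\bigoplus_{n\ge0}I^nM/I^nN\qquad\text{and}\qquad \sG:=\bigoplus_{n\ge0}I^nM/I^{n+1}N
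\]
are bigraded in the same way. They are finitely generated, since $I^{n+1}M=JI^nM$ for $n\gg0$. Put
\[
\delta:=\inf\Big\{j:y_j\notin\sqrt{\ann_{\sR(J)}\sH}\Big\},\qquad
\gamma:=\inf\Big\{j:y_j\notin\sqrt{\ann_{\sR(J)}\sG}\Big\}.
\]
Let $\mathcal{B}_N^M(I)$ and $\mathcal{A}_N^M(I)$ be the eventual values of $\Ass_R(I^nM/I^nN)$ and $\Ass_R(M/I^nN)$ respectively. These values are known to exist \cite{ME,We,KW}. In the cases we need, their existence is part of what is proved below.
\end{notation}

The two theorems to be proved are as follows.

\begin{theorem}[{cf.~\cite[Thm.~2.11]{FG}}]\label{thm:A}
With {\rm Setup~\ref{setup}} and {\rm Notation~\ref{notation}}, suppose that $\mathcal{B}_N^M(I)\neq\emptyset$. Then $\delta$ is finite, and for each $\fp\in\mathcal{B}_N^M(I)$ the function $v_\fp(I^nM/I^nN)$ is eventually linear with leading coefficient in $\{d_\delta,\ldots,d_c\}$. The functions $\indeg(I^nM/I^nN)$ and $v(I^nM/I^nN)$ are eventually linear with leading coefficient $d_\delta$.
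\end{theorem}

\begin{theorem}[{cf.~\cite[Thm.~2.14]{FG}}]\label{thm:B}
With {\rm Setup~\ref{setup}} and {\rm Notation~\ref{notation}}, suppose that $(0:_MI)=0$. Then $\mathcal{A}_N^M(I)=\mathcal{B}_{IN}^M(I)$, and the following hold.
\begin{enumerate}[\rm (1)]
\item If $\fp\in\mathcal{A}_N^M(I)$ contains $I$, then $v_\fp(M/I^nN)$ is eventually linear with leading coefficient in $\{d_\gamma,\ldots,d_c\}$, and
\[
v_\fp(M/I^{n+1}N)=v_\fp(I^nM/I^{n+1}N)\quad\text{for all }n\gg0.
\]
\item If $\mathcal{A}_N^M(I)\neq\emptyset$ and $I^{n_0}M\subseteq N$ for some $n_0$, then
\[
\indeg(I^nM/I^{n+1}N),\quad v(I^nM/I^{n+1}N)\quad\text{and}\quad v(M/I^{n+1}N)
\]
are eventually linear with leading coefficient $d_\gamma$, and the last two agree for all $n\gg0$.
\item If, in the situation of {\rm (2)}, $(0:_My_1)=0$ and $d_1\ge1$, then $d_\gamma=d_1$.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{FG}, the equalities of v-numbers in (1) and (2) are stated under the hypothesis $\mathcal{A}_N^M(I)=\mathcal{B}_{IN}^M(I)$. That it can be dropped is not new: compare \cite[Thm.~1.5(3)]{FG2} and \cite[Thm.~2.2 and Prop.~3.4]{GNP}.
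\end{remark}

Both theorems rest on a statement about bigraded modules, \cite[Thm.~2.8]{FG}, which is contained in Theorem~\ref{thm:main} below. Its original proof has four ingredients:
\begin{enumerate}[\rm (i)]
\item the stability of the associated primes of graded components \cite{We};
\item a description of $v_\fp$ as an initial degree, which extends \cite[Lem.~1.2]{Conca} and needs (i) in order to be uniform in $n$;
\item the eventual linearity of initial degrees, imported from results on Tor modules \cite{BCH,CGN};
\item two separate arguments identifying the leading coefficients of $\indeg$ and $v$.
\end{enumerate}
The later proof in \cite[Thm.~3.1]{FG2}, which allows several ideals, keeps (i) and (ii). It obtains (iii) from a Gr\"obner degeneration followed by a filtration with monomial prime quotients. The recent papers \cite{GNP,IMS}, which treat the case $(0:_MI)\neq0$ and Ext and Tor modules, quote \cite{FG} for linearity.

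Here one primary decomposition does the work of all four ingredients. On a coprimary module each $y_j$ is nilpotent or injective, so the initial degree eventually grows by the same amount at every step. For a general module, $\indeg$, $v_\fp$ and $v$ are minima of initial degrees of coprimary modules, one for each relevant component of the decomposition. Since $\indeg$ and $v$ involve the same primes, they have the same leading coefficient. We also obtain a formula for the leading coefficient of $v_\fp$, which we have not found in the literature. Section~\ref{sec:examples} illustrates it.

The plan of reading $v_\fp$ as an initial degree inside a bigraded module comes from \cite{Conca,FS,FG}; see also \cite[Thm.~3.2]{GRV}. Relating the associated primes of a graded module to those of its components goes back to McAdam--Eakin \cite{ME} and West \cite{We}. The passage to $M/I^nN$ uses a lemma of Brodmann \cite{Br}, as it does in \cite{FG}, and we include a proof of that lemma. Our contribution is the set of formulas \eqref{eq:three} and the resulting proof of Theorem~\ref{thm:main}.

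\section{Main results and proofs}\label{sec:proofs}

\begin{para}\label{para:bigraded}
Let $R$ be a Noetherian $\mathbb{N}$-graded ring. Let $T=R[y_1,\ldots,y_c]$ be any $\mathbb{Z}^2$-graded ring generated over $R$ by elements $y_j$ of degree $(1,d_j)$, where $d_1\le\cdots\le d_c$ and $R_u$ lies in degree $(0,u)$. If $\sL$ is a finitely generated bigraded $T$-module, then $\sL_n:=\bigoplus_{l}\sL_{(n,l)}$ is a finitely generated graded $R$-module for each $n$. For a prime ideal $P$ of $T$, put
\[
d(P):=\min\{d_j:y_j\notin P\}\in\mathbb{Z}\cup\{\infty\}.
\]
\end{para}

\begin{para}\label{para:primary}
A finitely generated $T$-module $\sE$ is \emph{$P$-coprimary} if $\Ass_T(\sE)=\{P\}$. In that case a power of $P$ kills $\sE$, every element outside $P$ acts injectively on $\sE$, and every non-zero submodule of $\sE$ is again $P$-coprimary.

We use the graded form of the Lasker--Noether theorem \cite[Ch.~IV, \S3]{Bo}. It says that the associated primes $P_1,\ldots,P_s$ of a finitely generated bigraded $T$-module $\sL$ are bigraded, and that there is an irredundant decomposition
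\[
0=\sQ^1\cap\cdots\cap\sQ^s
\]
into bigraded submodules of $\sL$ such that $\sL/\sQ^i$ is $P_i$-coprimary for each $i$. In particular, $\sqrt{\ann_T\sL}=P_1\cap\cdots\cap P_s$.
\end{para}

We begin with the coprimary case.

\begin{lemma}\label{lem:coprimary}
Let $\sE$ be a finitely generated bigraded $P$-coprimary $T$-module. If $d(P)=\infty$, then $\sE_n=0$ for all $n\gg0$. Otherwise $\indeg(\sE_n)$ is eventually linear with leading coefficient $d(P)$.
\end{lemma}

\begin{proof}
The $y_j$ lying in $P$ act nilpotently, so $\sE$ is finitely generated over the subring $R[y_j:y_j\notin P]$. Hence
\[
\sE_{n+1}=\sum_{y_j\notin P}y_j\sE_n\quad\text{for all }n\gg0.
\]
If $d(P)=\infty$, the sum is empty. Otherwise each $y_j$ in the sum acts injectively on $\sE\neq0$. Therefore $\sE_n\neq0$ and $\indeg(\sE_{n+1})=\indeg(\sE_n)+d(P)$ for all $n\gg0$.
\end{proof}

\begin{theorem}\label{thm:main}
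With the notation of {\rm\ref{para:bigraded}}, let $\sL$ be a finitely generated bigraded $T$-module. Put
\[
\Omega:=\{P\in\Ass_T(\sL):d(P)<\infty\},\qquad \delta:=\inf\big\{j:y_j\notin\sqrt{\ann_T\sL}\big\}.
\]
Then $\Ass_R(\sL_n)=\{P\cap R:P\in\Omega\}$ for all $n\gg0$. In particular, $\sL_n$ is eventually zero if $\Omega=\emptyset$, and eventually non-zero otherwise. In the latter case $\delta$ is finite, and the following functions are eventually linear:
\begin{enumerate}[\rm (1)]
\item $\indeg(\sL_n)$, with leading coefficient $d_\delta$;
\item $v_\fp(\sL_n)$ for each $\fp\in\{P\cap R:P\in\Omega\}$, with leading coefficient
\[
\min\{d(P):P\in\Omega,\ P\cap R=\fp\}\in\{d_\delta,\ldots,d_c\};
\]
\item $v(\sL_n)$, with leading coefficient $d_\delta$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $P_i$ and $\sQ^i$ as in \ref{para:primary}, and set
\[
\fp_i:=P_i\cap R,\qquad \sE^i:=\sL/\sQ^i,\qquad \sW^i:=\text{the image of $(0:_{\sL}\fp_i)$ in }\sE^i.
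\]
The ideal $\fp_i$ is homogeneous, so $\sW^i$ is a bigraded submodule of $\sE^i$. The module $\bigcap_{k\neq i}\sQ^k$ is non-zero and embeds in $\sE^i$, so it contains a non-zero element killed by $P_i$. The image of this element shows that $\sW^i\neq0$. Thus both $\sE^i$ and $\sW^i$ are $P_i$-coprimary.

Let $x\in\sL$. Whenever $x\notin\sQ^i$, the ideal $(\sQ^i:_Rx)$ has radical $\fp_i$. Hence
\[
\sqrt{(0:_Rx)}=\bigcap_{i\,:\,x\notin\sQ^i}\fp_i.
\]
If $(0:_Rx)$ is prime, it must equal one of the $\fp_i$ in this finite intersection. Conversely, if $x\notin\sQ^i$ and $\fp_ix=0$, then $\fp_i\subseteq(0:_Rx)\subseteq\fp_i$. So a prime $\fp$ equals $(0:_Rx)$ if and only if $\fp x=0$ and $x\notin\sQ^i$ for some $i$ with $\fp_i=\fp$. Also, $x\neq0$ if and only if $x\notin\sQ^i$ for some $i$. Applying these two criteria to the homogeneous elements of $\sL_n$, we get, for every $n$ and every prime $\fp$,
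\begin{equation}\label{eq:three}
\begin{aligned}
\indeg(\sL_n)&=\min\{\indeg(\sE^i_n):1\le i\le s\},\\
v_\fp(\sL_n)&=\min\{\indeg(\sW^i_n):\fp_i=\fp\},\\
v(\sL_n)&=\min\{\indeg(\sW^i_n):1\le i\le s\}.
\end{aligned}
\end{equation}

By Lemma~\ref{lem:coprimary}, the functions $\indeg(\sE^i_n)$ and $\indeg(\sW^i_n)$ are eventually $\infty$ if $P_i\notin\Omega$, and eventually linear with leading coefficient $d(P_i)$ if $P_i\in\Omega$. So the second line of \eqref{eq:three} gives the assertion on $\Ass_R(\sL_n)$.

Now let $\Omega\neq\emptyset$. Since $\sqrt{\ann_T\sL}=\bigcap_iP_i$, the index $\delta$ is the least $j$ for which $y_j$ lies outside some $P_i$. Hence $\delta$ is finite, the numbers $d(P)$ with $P\in\Omega$ lie in $\{d_\delta,\ldots,d_c\}$, and the least of them is $d_\delta$. A minimum of finitely many eventually linear functions is eventually linear, with the least of their leading coefficients. Therefore (1), (2) and (3) follow from the three lines of \eqref{eq:three}.
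\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Apply Theorem~\ref{thm:main} with $T=\sR(J)$ and $\sL=\sH$.
\end{proof}

The next lemma is due to Brodmann \cite[Lem.~(4)]{Br}. The proof is a standard argument of Artin--Rees type.

\begin{lemma}\label{lem:colon}
With {\rm Setup~\ref{setup}}, if $(0:_MI)=0$, then $(I^{n+1}M:_MI)=I^nM$ for all $n\gg0$.
\end{lemma}

\begin{proof}
Put $C_n:=(I^nM:_MI)$, so that $IC_n\subseteq I^nM\subseteq C_{n+1}$. Then $\sC:=\bigoplus_{n\ge0}C_n$ is a graded module over the Noetherian ring $\sR(I)=\bigoplus_{n\ge0}I^n$. Write $I=(a_1,\ldots,a_r)$. Since $(0:_MI)=0$, the map $x\mapsto(a_1x,\ldots,a_rx)$ embeds $\sC$ in the finitely generated $\sR(I)$-module $\big(\bigoplus_{n\ge0}I^nM\big)^r$. So $\sC$ is finitely generated, and $C_{n+1}=IC_n\subseteq I^nM$ for all $n\gg0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Take $n$ large enough for Lemma~\ref{lem:colon} to apply. Then $(I^{n+1}N:_MI)\subseteq I^nM$. In other words, every element of $M/I^{n+1}N$ that is killed by $I$ lies in the submodule $\sG_n=I^nM/I^{n+1}N$. Consequently,
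\begin{equation}\label{eq:compare}
v_\fp(M/I^{n+1}N)=v_\fp(\sG_n)\quad\text{for every prime }\fp\supseteq I.
\end{equation}
At a prime $\fp\not\supseteq I$, both modules localize to $(M/N)_\fp$. Hence they have the same associated primes. By Theorem~\ref{thm:main} for $\sG$, this set is eventually constant, and $\mathcal{A}_N^M(I)=\mathcal{B}_{IN}^M(I)$.

(1) Combine \eqref{eq:compare} with Theorem~\ref{thm:main}(2) for $\sG$.

(2) The ideal $I^{n+1+n_0}$ kills $M/I^{n+1}N$, so all the associated primes of this module and of $\sG_n$ contain $I$. Thus \eqref{eq:compare} gives $v(M/I^{n+1}N)=v(\sG_n)$ for $n\gg0$. As $\mathcal{B}_{IN}^M(I)\neq\emptyset$, parts (1) and (3) of Theorem~\ref{thm:main} apply to $\sG$.

(3) Let $n\gg0$. Since $d_1\ge1$, the submodule $I^{n+1}N\subseteq JI^nM$ vanishes in degree $\indeg(I^nM)$. Since $y_1$ acts injectively on $M\neq0$, it follows that
\[
\indeg(\sG_n)=\indeg(I^nM)\le\indeg(y_1^nM)=d_1n+\indeg(M).
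\]
By (2), this forces $d_\gamma\le d_1$, and so $d_\gamma=d_1$.
\end{proof}

\begin{remark}
The leading coefficients of the local v-numbers in Theorems~\ref{thm:A} and~\ref{thm:B}(1) are given by the formula in Theorem~\ref{thm:main}(2), with $\sL=\sH$ and $\sL=\sG$ respectively.
\end{remark}

\section{Examples}\label{sec:examples}

We close with two computations of local leading coefficients over a field $k$. In the first, all the degrees $d_j$ occur for a single ideal.

\begin{example}
Let $R=k[X_1,\ldots,X_c]/(X_iX_j:i\neq j)$ be standard graded, with $c\ge2$, and write $x_j$ for the class of $X_j$. Take $I=J=(x_1^{d_1},\ldots,x_c^{d_c})$ with $1\le d_1\le\cdots\le d_c$, and put $\fp_j=(x_i:i\neq j)$. Then $v_{\fp_j}(I^n)$ has leading coefficient $d_j$ for each $j$.
\end{example}

\begin{proof}
Take $M=R$ and $N=0$, so that $\sH=\sR(I)\subseteq R[t]$. This ring is reduced, and its associated primes are the ideals $P_j=\fp_jR[t]\cap\sR(I)$. We have $P_j\cap R=\fp_j$, and $y_i=x_i^{d_i}t$ lies in $P_j$ exactly when $i\neq j$. So $d(P_j)=d_j$, and Theorem~\ref{thm:main}(2) applies.
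\end{proof}

\begin{example}\label{ex:poly}
Let $R=k[X,Y]$ be standard graded, $\fm=(X,Y)$ and $I=J=(X^2,XY^2)$. Then $\mathcal{A}_R^R(I)=\{\fm,(X)\}$. The functions $v_\fm(R/I^n)$ and $v_{(X)}(R/I^n)$ have leading coefficients $2$ and $3$ respectively.
\end{example}

\begin{proof}
Take $M=N=R$. As $I=X\cdot(X,Y^2)$, we have $\sR(I)\cong R[U,V]/(XV-Y^2U)$, where $U$ and $V$ correspond to $y_1$ and $y_2$. So $\sG$ is the quotient of $R[U,V]$ by $(X^2,XY^2,XV-Y^2U)$. This ideal has height two and is generated by the maximal minors of
\[
\begin{pmatrix}0&X&Y^2\\ X&U&V\end{pmatrix},
\]
so it is unmixed by the Hilbert--Burch theorem. The associated primes of $\sG$ are therefore $P_1=(X,Y)$ and $P_2=(X,U)$. They contract to $\fm$ and $(X)$, and $d(P_1)=2$, $d(P_2)=3$. Now use \eqref{eq:compare} and Theorem~\ref{thm:main}(2).
\end{proof}

\begin{remark}
In Example~\ref{ex:poly}, a direct computation with monomials gives $v_\fm(R/I^n)=2n$ and $v_{(X)}(R/I^n)=3n-1$ for all $n\ge1$. These values are attained by $X^{2n-1}Y$ and $X^{n-1}Y^{2n}$ respectively.
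\end{remark}

\end{document}
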